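\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\PT}[1]{\mathbf{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\FF}{{}_2\mathrm{F}_1}
\newcommand{\B}{\mathrm{B}}
\newcommand{\qf}{q_{\mathrm f}}
\newcommand{\qc}{q_{\mathrm c}}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks[1]

\title[Riesz extremal measures on the sphere for $s<d-4$]{Caps and rings:
Riesz extremal measures on the sphere for axis-supported fields and $0<s<d-4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the supports of Riesz $s$-extremal measures on $\Sd$ in the field of
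a positive point or line charge above the North Pole, for all $0<s<d-4$ and all
charges. Unless it is the whole sphere, the support is a spherical cap together
with a sequence of parallel rings converging to its rim, or a sequence of rings
converging to the South Pole, or a finite union of rings. All three types, and
all finite numbers of rings, occur as the charge increases from $0$ to $\infty$.
For a point charge we find the exact threshold for a single ring, and we prove
that the number of rings is monotone in the charge if $d-s$ is an even integer.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Potential-theoretic background.}
We write points of the unit sphere $\Sd\subset\R^{d+1}$ as
$\PT{x}=(\sqrt{1-u^2}\,\overline{\PT{x}},u)$ and call $u$ the \emph{altitude}.
The North Pole is $\PT{p}$, and $\sigma$ is the normalized surface measure.
The cap $\Sigma_u$ consists of the points of altitude at most $u$. For $-1<u<1$
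its rim $\partial\Sigma_u$ is called a \emph{ring}. For $0<s<d$ put
\[
U^\mu(\PT{x}):=\int|\PT{x}-\PT{y}|^{-s}\dd\mu(\PT{y}),\qquad
\mathcal I(\mu):=\int U^\mu\dd\mu .
\]
The energy $\mathcal I$ is strictly positive definite \cite[Theorem 1.15]{L}.
We consider the external fields
\begin{equation}\label{Q}
Q(\PT{x})=\int|\PT{x}-R\PT{p}|^{-s}\dd\lambda(R),
\end{equation}
where $\lambda\neq0$ is a finite positive measure with compact support in
$(1,\infty)$. The \emph{extremal measure} $\mu_Q$ is the unique probability
measure on $\Sd$ that minimizes $\mathcal I(\mu)+2\int Q\dd\mu$. It is invariant
under rotations about the polar axis. Among probability measures of finite energy
it is characterized by the Gauss inequalities (see \cite[Section 1.1]{BDS}):
for some constant $F_Q$,
\begin{equation}\label{Gauss}
U^{\mu_Q}+Q\ge F_Q\ \text{ quasi-everywhere},\qquad
U^{\mu_Q}+Q\le F_Q\ \text{ on }\supp(\mu_Q).
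\end{equation}

\subsection{Earlier work.}
Brauchart, Dragnev and Saff \cite{BDS} solved this problem for $d-2\le s<d$: the
support is a cap and the density is explicit. Their main result is Theorem 1.14,
on a point charge and $d-2<s<d$. Its proof uses balayage and the principle of
domination, and their Remark 1.15 asks what happens for other $s$.
For all $0<s<d$ they show \cite[Theorem 1.23]{BDS} that
$\supp(\mu_{qQ})=\Sd$, where $q>0$, if and only if
\begin{equation}\label{qf}
q\le\qf:=\mathcal I(\sigma)\Big/
\int\Big[\frac{(R+1)^{d-s}}{(R-1)^d}-U^\sigma(R\PT{p})\Big]\dd\lambda(R).
\end{equation}
Negative charges and multiple sources are treated in \cite{BDS2,BDSW}, where
proper supports are again determined for $s\ge d-2$.

In Euclidean space, condensation on a sphere at $s=d-4$ was found in \cite{CSW}.
Conditions under which a minimizer lives on a single sphere are given in
\cite{CMSVW,FM}. Li and Wang \cite[Theorem 8.1]{LW} found two concentric spheres
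next to a solid part in a limit problem for a Riesz gas pressed against a wall.
We know of no published description of $\supp(\mu_{qQ})$ for $s<d-4$ and $q>\qf$.

\subsection{The extremal support.}
Our main result covers this whole range, with no restriction on the size or the
position of the charge.

\begin{thm}\label{Main}
Let $0<s<d-4$, let $Q$ be as in \eqref{Q}, and suppose that
$\supp(\mu_Q)\ne\Sd$. Then $\supp(\mu_Q)$ is of one of the following types, where
$1>u_1>u_2>\cdots>-1$:
\begin{itemize}
\item[(I)] $\Sigma_{u_*}\cup\bigcup_{j=1}^\infty\partial\Sigma_{u_j}$, with
$u_j\to u_*>-1$;
\item[(II)] $\{-\PT{p}\}\cup\bigcup_{j=1}^\infty\partial\Sigma_{u_j}$, with
$u_j\to-1$;
\item[(III)] $\partial\Sigma_{u_1}\cup\dots\cup\partial\Sigma_{u_N}$, with
$1\le N<\infty$.
\end{itemize}
Each ring $\partial\Sigma_{u_j}$ carries a positive, uniformly distributed mass.
In case {\rm(I)}, $\mu_Q$ has a positive density on $\{-1<u<u_*\}$.
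\end{thm}

Thus the support is never a proper cap and never contains a band detached from
the South Pole, and the rings accumulate at only one altitude.
In case (III) the Gauss inequalities reduce to $2N$ equations and one inequality.

\begin{thm}\label{Test}
Let $0<s<d-4$ and let $Q$ be as in \eqref{Q}. Let $\mu$ be a rotationally
invariant probability measure whose support consists of $N$ rings
$\partial\Sigma_{u_j}$. Suppose that, for some constant $F$, the function
$H=U^\mu+Q-F$ of the altitude satisfies
\[
H(u_j)=H'(u_j)=0,\qquad j=1,\dots,N .
\]
Then $\mu=\mu_Q$ if and only if $H(-1)\ge0$. In that case $H''(u_j)>0$ for all
$j$, $H>0$ at all other points of $(-1,1]$, and $H'(-1)>0$ if $H(-1)=0$.
\end{thm}

\subsection{Dependence on the charge.}
Fix $Q$ and put $\mu_q:=\mu_{qQ}$. Let $N(q)$ be the number of rings if
$\supp(\mu_q)$ is of type (III), and let $N(q):=\infty$ otherwise.

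\begin{thm}\label{Phases}
Let $0<s<d-4$ and let $Q$ be as in \eqref{Q}. There are numbers
\[
\qf<\qc\le q_\infty<\dots<q_2<q_1<\infty,\qquad q_N\to q_\infty,
\]
with the following properties.
\begin{itemize}
\item[(a)] For $\qf<q<\qc$ the support of $\mu_q$ is of type {\rm(I)}. The
altitude $u_*$ is continuous in $q$. It tends to $1$ as $q\to\qf^+$ and to $-1$
as $q\to\qc^-$.
\item[(b)] For $q=\qc$ and for $q=q_\infty$ the support is of type {\rm(II)}.
\item[(c)] $N(q_N)=N$, and $N(q)\le N$ for all $q\ge q_N$.
\item[(d)] If $N(q)<\infty$, then $N(q')\in\{N(q),N(q)+1\}$ for all $q'$ near $q$.
The additional ring, if present, tends to the South Pole as $q'\to q$.
\end{itemize}
\end{thm}

\subsection{The point charge.}
For $Q(\PT{x})=|\PT{x}-R\PT{p}|^{-s}$, $R>1$, we can say more. Put
\[
\epsilon:=\Big(\frac{R-1}{R+1}\Big)^2,\qquad
\gamma_{s,d}:=\frac{\Gamma(d/2)\,\Gamma(d-s-1)}{\Gamma((d-s)/2)\,\Gamma(d-1-s/2)},
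\]
and for $0<T<1$ define
\begin{align*}
\mathsf q(T)&:=\frac{\gamma_{s,d}(R+1)^{s+2}}{2^{s+3}R}\,
(1-T)(1+T)^{s/2}(\epsilon+1/T)^{s/2+1},\\
S(T)&:=\frac{(1-\epsilon T)(1+T)^{s/2+1}-(1-T)(1+\epsilon T)^{s/2+1}}{(1-\epsilon)T}.
\end{align*}

\begin{thm}\label{Point}
Let $0<s<d-4$ and $Q(\PT{x})=|\PT{x}-R\PT{p}|^{-s}$ with $R>1$.
\begin{itemize}
\item[(a)] The equation $S(T)=2/\gamma_{s,d}$ has a unique solution $T_1\in(0,1)$,
and $q_1=\mathsf q(T_1)$. The support of $\mu_q$ is a single ring if and only if
$q\ge q_1$. Its altitude is then $(T-1)/(T+1)$, where $\mathsf q(T)=q$.
\item[(b)] If $d-s$ is an even integer, then $N(q)$ is nonincreasing. Hence
$N(q)=\infty$ exactly for $q\le q_\infty$, and for $N\ge2$ there are exactly $N$
rings if and only if $q_N\le q<q_{N-1}$.
\end{itemize}
\end{thm}

\begin{eg}
For $d=8$ and $s=2$ we have $\gamma_{s,d}=3/5$ and $S(T)=4-(1-T)(1-\epsilon T)$.
So $T_1$ is the smaller root of $(1-T)(1-\epsilon T)=2/3$.
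\end{eg}

\begin{rmk}
Two questions are left open. We have not proved that $\qc=q_\infty$; if these
numbers differ, Theorem \ref{Main} applies between them, but we do not determine
the type. We have also not proved that $N(q)$ is monotone outside the setting of
Theorem \ref{Point}(b).
\end{rmk}

Several ingredients have classical models. Factoring the ring kernel into Abel
integrals goes back to Copson \cite{Co}. Lemma \ref{Split} is an argument of
Pohozaev type. Section \ref{sec:4} combines the convexity argument of
\cite[Theorem 1.11]{BDS}, which comes from Mhaskar and Saff \cite{MS}, with zero
counting as in the theory of monosplines and optimal quadrature \cite{Z}. That
theory also suggested the use of translations in Section \ref{sec:6}. The appendix
is a De Giorgi iteration; for energy methods giving compact support in
higher-order problems see \cite{Be}. Accumulating contact points are known in
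optimal control with third-order state constraints \cite{R}.

Section \ref{sec:2} reduces the problem to one variable. Theorems \ref{Main},
\ref{Test}, \ref{Phases} and \ref{Point} are proved, in this order, in Sections
\ref{sec:3}--\ref{sec:6}.

\section{The weighted potential as a function of one variable}\label{sec:2}

From now on $0<s<d-4$, and
\begin{gather*}
a:=s/2,\qquad \alpha:=(d-s)/2>2,\qquad n:=a+\alpha=d/2,\qquad p:=n+\alpha,\\
m:=\lceil\alpha\rceil-1\ge2,\qquad \beta:=\alpha-m\in(0,1].
\end{gather*}
The letters $c,C$ denote positive constants. In this section and the next,
$\mu=\mu_Q$, $F=F_Q$ and $H=U^\mu+Q-F$. Comparison with a nearest point of the
support gives $U^\mu\le2^sF$ on $\Sd$. In particular, $\mu$ has no mass at the poles.

\subsection{The ring kernel.}
Let $\kappa(u,\xi)$ be the mean of $|\PT{x}-\PT{y}|^{-s}$ over points of altitudes
$u$ and $\xi$. It is symmetric, and (see \cite[Section 5]{BDS}, \cite{CMSVW})
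\begin{equation}\label{kappa}
\kappa(u,\xi)=(1-u)^{-a}(1+\xi)^{-a}\,
\FF\Big(a,1-\alpha;a+\alpha;\frac{1+u}{1-u}\,\frac{1-\xi}{1+\xi}\Big),\qquad u\le\xi .
\end{equation}
We use the stereographic variable $\rho=(1-u)/(1+u)$, which is $0$ at the North
Pole and $\infty$ at the South Pole. Then $\kappa=4^{-a}(1+\rho)^a(1+r)^aK(\rho,r)$.
Here $K(\rho,r)$ is the mean of $|z-z'|^{-s}$ over $z,z'\in\R^d$ with $|z|^2=\rho$,
$|z'|^2=r$. For $\rho\le r$, Euler's integral with the variable $r/t$ gives
\begin{equation}\label{K}
K(\rho,r)=r^{-a}\FF\Big(a,1-\alpha;n;\frac\rho r\Big)
=\frac1{\B(a,\alpha)}\int_0^\infty(t-\rho)_+^{\alpha-1}(t-r)_+^{\alpha-1}t^{1-p}\dd t .
\end{equation}
We also need the following beta integral (substitute $1/y$), valid for
$0<A<t$ and $\gamma>0$:
\begin{equation}\label{beta}
\int_A^t(t-y)^{\alpha-1}(y-A)^{\gamma-1}y^{-\alpha-\gamma}\dd y
=\B(\alpha,\gamma)A^{-\alpha}t^{-\gamma}(t-A)^{\alpha+\gamma-1}.
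\end{equation}

\subsection{Two representations.}
Let $\Lambda$ be the image of $(R+1)^{-s}\dd\lambda(R)$ under
$R\mapsto\epsilon=(R-1)^2/(R+1)^2$. It has compact support in $(0,1)$, and
$Q=(1+\rho)^a\int(\epsilon+\rho)^{-a}\dd\Lambda(\epsilon)$.
Let $\nu$ be the image of $4^{-a}(1+\rho)^a\mu$ on $(0,\infty)$. Then
$\int\dd\nu=U^\mu(-\PT{p})$ and $\int r^{-a}\dd\nu=U^\mu(\PT{p})$ are at most
$2^sF$. Define
\begin{gather*}
\psi(t):=\frac F{(1+t)^n}-\int\frac{\dd\Lambda(\epsilon)}{(\epsilon+t)^n},\qquad
\eta(r):=F-\int\epsilon^\alpha\Big(\frac{1+r}{\epsilon+r}\Big)^p\dd\Lambda(\epsilon),\\
g(r):=\frac{r^{n-1}\eta(r)}{\B(\alpha,n)(1+r)^p},\qquad
v(t):=t^{1-p}\int(t-r)_+^{\alpha-1}\dd\nu(r)-\psi(t).
\end{gather*}
Both $\eta$ and $(1+t)^n\psi$ have positive derivatives, and $\eta(0)=\psi(0)$.
The function $v$ is continuous on $(0,\infty)$ and is $O(t^{-n})$ at infinity.
By \eqref{beta} with $\gamma=n$,
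\begin{equation}\label{psig}
t^{p-1}\psi(t)=\int_0^t(t-r)^{\alpha-1}g(r)\dd r .
\end{equation}
Put $w(\rho):=(1+\rho)^{-a}H$. Since
$\int_\rho^\infty(t-\rho)^{\alpha-1}(\epsilon+t)^{-n}\dd t=\B(a,\alpha)(\epsilon+\rho)^{-a}$,
formulas \eqref{K} and \eqref{psig} give the first representation
\begin{equation}\label{wv}
w(\rho)=\frac1{\B(a,\alpha)}\int_\rho^\infty(t-\rho)^{\alpha-1}v(t)\dd t
=\int K(\rho,r)\,\big(\mathrm d\nu(r)-g(r)\dd r\big).
\end{equation}
Thus $w$ is continuous on $[0,\infty)$ (at $0$ by monotone convergence).
By \eqref{Gauss}, $w\ge0$, and $w=0$ on $\supp(\nu)$.

For the second representation let $x=\log\rho$, $b(x):=(2\cosh(x/2))^{-1}$, and
\begin{gather*}
W(x):=\rho^{a/2}w(\rho)=b^aH,\qquad h(x):=\rho^{1-a/2}g(\rho)=b^p\eta/\B(\alpha,n),\\
k(x):=e^{-a|x|/2}\,\FF(a,1-\alpha;a+\alpha;e^{-|x|}).
\end{gather*}
Let $\tilde\nu$ be the image of $r^{-a/2}\dd\nu(r)$ under the logarithm. Its mass is
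at most $2^sF$, and \eqref{wv} becomes
\begin{equation}\label{conv}
W=k*(\tilde\nu-h).
\end{equation}
By \eqref{K}, $\B(a,\alpha)k$ is the autocorrelation of
$e^{-ax/2}(1-e^{-x})^{\alpha-1}\mathbf 1_{x>0}$. Hence
\begin{equation}\label{symbol}
\ell(\tau):=\frac1{\hat k(\tau)}
=c\,\Big|\frac{\Gamma(a/2+\alpha+i\tau)}{\Gamma(a/2+i\tau)}\Big|^2
\asymp(1+|\tau|)^{2\alpha},\qquad |\ell'(\tau)|\le C(1+|\tau|)^{2\alpha-1}.
\end{equation}
Therefore $|\widehat W(\tau)|\le C(1+|\tau|)^{-2\alpha}$. So $k$ and $W$ belong to
$C^j(\R)$ for $j<2\alpha-1$, and to the Sobolev space $\Hs^\gamma(\R)$ for
$\gamma<2\alpha-1/2$. We equip $\Hs^\alpha$ with the inner product
$\langle Y,Z\rangle:=\frac1{2\pi}\int\ell\,\widehat Y\overline{\widehat Z}\dd\tau$
and its norm $\|\cdot\|_*$. By \eqref{conv},
\begin{equation}\label{weak}
\langle W,Z\rangle=\int Z\dd\tilde\nu-\int hZ\dd x,\qquad Z\in\Hs^\alpha .
\end{equation}
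In particular,
\begin{equation}\label{energy}
\|W\|_*^2=-\int hW\dd x=-\int gw\dd r .
\end{equation}

\begin{lem}\label{Sign}
If $\supp(\mu)\ne\Sd$, then $\eta$ and $\psi$ change sign from $-$ to $+$ at points
$0<\rho_\eta<\rho_\psi<\infty$, respectively. Moreover, $v>0$ on $(0,\rho_\psi)$.
\end{lem}

\begin{proof}
If $\eta(0)\ge0$, then $h>0$. So $W=0$ by \eqref{energy}, $\tilde\nu=h\dd x$, and the
support is $\Sd$. Hence $\psi(0)=\eta(0)<0$. At infinity, $(1+t)^n\psi$ tends to
$F-\min Q$, which is positive by \eqref{Gauss}. Thus $\rho_\psi$ exists. By
\eqref{psig}, $g$ changes sign before $\rho_\psi$. Finally, $v\ge-\psi$.
\end{proof}

\begin{lem}\label{Off}
There is an even function $J>0$ with $J(x)\le C|x|^{-2p}$, and with $e^{px/2}J(x)$
decreasing for $x>0$, such that
\[
\langle Y,Z\rangle=\frac1{\Gamma(-\alpha)}\iint J(x-y)Y(x)Z(y)\dd x\dd y
\]
whenever $Y,Z\in\Hs^\alpha$ have supports at a positive distance. The factor
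$1/\Gamma(-\alpha)$ vanishes for integer $\alpha$, and otherwise has the sign of
$(-1)^{m+1}$.
\end{lem}

\begin{proof}
By approximation we may take $Y,Z\in C_c^\infty$. Put
$Y^\sharp(z)=|z|^{-a}Y(\log|z|^2)$ on $\R^d$. In these variables, convolution with
$k$ is the Riesz potential of order $2\alpha$ of a radial density. Hence
$\langle Y,Z\rangle=c\int Z^\sharp(-\Delta)^\alpha Y^\sharp\dd z$. Off the diagonal,
$(-\Delta)^\alpha$ has the kernel $c|z-z'|^{-2p}/\Gamma(-\alpha)$
\cite[Chapter I, \S1]{L}. This gives the formula, where $J(x)$ is a constant times
the mean of $(2\cosh(x/2)-2\omega_1)^{-p}$ over $\omega\in\mathbb S^{d-1}$. That
mean is at most $(x^2/4)^{-p}$. It equals
$e^{-p|x|/2}\FF(p,1+\alpha;n;e^{-|x|})$, and this series has positive coefficients.
\end{proof}

\section{The extremal support: Proof of Theorem \ref{Main}}\label{sec:3}

In this section $\supp(\mu)\neq\Sd$. We study the accumulation points of the zeros
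of $w$, first to the south of $\rho_\eta$ and then to the north.

\begin{lem}\label{Split}
Suppose that the zeros of $w$ accumulate at $\rho_*\in(0,\infty)$.
\begin{itemize}
\item[(a)] If $1/\Gamma(-\alpha)\ge0$, then $\int_{\rho_*}^\infty gw\dd r\le0$.
\item[(b)] If $\rho_*\ge\rho_\eta$, then $w=0$ on $[\rho_*,\infty)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $x_*=\log\rho_*$, $W_+=W\mathbf 1_{x>x_*}$ and $W_-=W-W_+$. By Rolle's theorem,
$W^{(j)}(x_*)=0$ for $j<2\alpha-1$. Choose $\gamma\notin\frac12+\mathbb Z$ with
$\alpha+1\le\gamma<2\alpha-\frac12$. A function in $\Hs^\gamma$ whose derivatives
of order less than $\gamma-\frac12$ vanish at a point stays in $\Hs^\gamma$ when it
is cut off at that point \cite[Chapter 1, Theorems 11.4 and 11.5]{LM}. So
$W_\pm\in\Hs^{\alpha+1}$, and $\Phi(t):=\langle W_-,W_+(\cdot-t)\rangle$ is of
class $C^1$.

Since $W\ge0$, both $W_+$ and $W_+'$ vanish on $\supp(\tilde\nu)$. Insert them in
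\eqref{weak} and use $\langle W_+,W_+'\rangle=0$. This gives
\begin{equation}\label{Poh}
\|W_+\|_*^2+\Phi(0)+\int hW_+=0,\qquad \Phi'(0)+\int h'W_+=0 .
\end{equation}
For $t>0$, Lemma \ref{Off} gives
$\Phi(t)=\Gamma(-\alpha)^{-1}\iint J(y+t-x)W_-(x)W_+(y)\dd x\dd y$.

If $1/\Gamma(-\alpha)\ge0$, then $\Phi(0)\ge0$, so $\|W_+\|_*^2+\int hW_+\le0$.
This proves (a), and also (b) in this case, because $h>0$ for $\rho>\rho_\eta$.

If $1/\Gamma(-\alpha)<0$, then $e^{pt/2}\Phi(t)$ is nondecreasing for $t>0$. Hence
$\Phi'(0)+\frac p2\Phi(0)\ge0$, and \eqref{Poh} yields
\[
\tfrac p2\|W_+\|_*^2+\int\big(h'+\tfrac p2h\big)W_+\le0 .
\]
The function $e^{px/2}h=c\,(\rho/(1+\rho))^p\eta(\rho)$ increases for
$\rho\ge\rho_\eta$. So the integrand is nonnegative, and $W_+=0$.
\end{proof}

\begin{lem}\label{North}
The zeros of $w$ do not accumulate at any point of $[0,\rho_\eta)$.
\end{lem}

\begin{proof}
If $\alpha$ is an integer, then $w^{(\alpha)}=\pm cv$ has no zero in
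$(0,\rho_\psi)$, and Rolle's theorem applies. So let $0<\beta<1$, and suppose that
the zeros accumulate at $\rho_*\in[0,\rho_\eta)$. Put $v_*(t)=v(\rho_*+t)$ and
$X_0=1/(\rho_\psi-\rho_*)$. Then $v_*>0$ on $(0,1/X_0)$.

\emph{Step 1.} We claim that
\begin{equation}\label{moments}
\int_0^\infty t^{\alpha-1-j}v_*(t)\dd t=0,\qquad j=0,\dots,m .
\end{equation}
For $j\le m$ and $\rho>0$ we have
$w^{(j)}(\rho)=\pm c\int_\rho^\infty(t-\rho)^{\alpha-1-j}v(t)\dd t$. This function is
continuous, and by Rolle's theorem its zeros accumulate at $\rho_*$. This proves
the claim if $\rho_*>0$.

If $\rho_*=0$, the case $j=0$ follows from $w(0)=0$. Suppose the claim holds for
$j-1$, and put $\gamma=\alpha-j>0$. At each zero $\rho$ of $w^{(j-1)}$,
\[
\int_0^\infty\frac{t^\gamma-(t-\rho)_+^\gamma}{\rho}\,v(t)\dd t=0 .
\]
The quotient lies between $0$ and $\max(1,\gamma)t^{\gamma-1}$, and tends to
$\gamma t^{\gamma-1}$ as $\rho\to0$. Since $v>0$ near $0$, Fatou's lemma shows that
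$t^{\gamma-1}v$ is integrable. Dominated convergence then gives the claim for $j$.

\emph{Step 2.} By \eqref{moments}, for every $A>0$,
\[
\int_0^At^{\beta-1}(A-t)^mv_*\dd t=(-1)^{m+1}\int_A^\infty t^{\beta-1}(t-A)^mv_*\dd t .
\]
By \eqref{beta} with $\gamma=1-\beta$, Fubini's theorem and \eqref{wv}, the last
integral equals
$cA^\alpha\int_A^\infty(y-A)^{-\beta}y^{-1-m}w(\rho_*+y)\dd y$.
Substitute $A=1/X$ and $y=1/Y$, and put
\[
\tilde w(Y):=Y^{\alpha-1}w(\rho_*+1/Y),\qquad
\Omega(X):=\int_0^X(X-Y)^{-\beta}\tilde w(Y)\dd Y\ge0 .
\]
We obtain
\begin{equation}\label{Omega}
\int_0^{1/X}t^{\beta-1}(1-tX)^mv_*(t)\dd t=(-1)^{m+1}c\,\Omega(X),\qquad X>0 .
\end{equation}
The left side is positive for $X\ge X_0$. For even $m$ this is a contradiction.

\emph{Step 3.} Let $m$ be odd. By \eqref{Omega}, $\Omega'<0$ on $(X_0,\infty)$.
Lemma \ref{Split}(a), or \eqref{energy} if $\rho_*=0$, gives
$\int_{\rho_*}^\infty gw\le0$. We show that this integral is positive.

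With $r=\rho_*+1/Y$ put
\[
\tilde g(Y):=Y^{-1-\alpha}g(r)
=c\Big(1-\frac{\rho_*}r\Big)^{1+\alpha}\Big(\frac r{1+r}\Big)^p\eta(r),
\qquad Y_0:=\frac1{\rho_\eta-\rho_*}>X_0 .
\]
The function $\tilde g$ is smooth on $[0,\infty)$, positive and decreasing on
$[0,Y_0)$, and negative on $(Y_0,\infty)$. At infinity,
$\tilde g=O(Y^{-1-\alpha})$ and $\tilde g'=O(Y^{-2-\alpha})$. Let
$\Theta(X):=\int_X^\infty(Y-X)^{\beta-1}\tilde g(Y)\dd Y$. Then
\[
\Theta'(X)=\int_X^\infty(Y-X)^{\beta-1}\tilde g'(Y)\dd Y
=(1-\beta)\int_X^\infty\frac{\tilde g(Y)-\tilde g(X)}{(Y-X)^{2-\beta}}\dd Y .
\]
So $\Theta'<0$ on $(0,Y_0]$. Clearly $\Theta<0$ on $[Y_0,\infty)$. Moreover,
\[
\Theta(X_0)=X_0^{\beta-1}\int_0^{\rho_\psi}(\rho_\psi-r)^{\alpha-1}g(r)
\Big(\frac{(r-\rho_*)_+}{\rho_\psi-r}\Big)^m\dd r>0 .
\]
Indeed, without its last factor the integral vanishes by \eqref{psig}. That factor
is nondecreasing and not constant, and $g$ changes sign once, from $-$ to $+$.
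Hence $\Theta$ has a zero $X_1\in(X_0,Y_0)$, with $\Theta'<0$ on $(0,X_1)$ and
$\Theta<0$ on $(X_1,\infty)$.

The first formula for $\Theta'$ gives
$-\int_Y^\infty(X-Y)^{-\beta}\Theta'(X)\dd X=\B(\beta,1-\beta)\tilde g(Y)$.
By Fubini's theorem and an integration by parts,
\[
\int_{\rho_*}^\infty gw\dd r=\int_0^\infty\tilde g\tilde w\dd Y
=-c\int_0^\infty\Omega\,\Theta'\ge-c\int_{X_1}^\infty\Omega\,\Theta'
=c\int_{X_1}^\infty\Omega'\,\Theta>0 .
\]
This contradiction completes the proof.
\end{proof}

\begin{lem}\label{Rim}
If $w=0$ on $[\rho_*,\infty)$, where $\rho_*>0$, then $\supp(\nu)$ accumulates at
$\rho_*$ from the left.
\end{lem}

\begin{proof}
Differentiating \eqref{wv} $m$ times and inverting the remaining Abel integral, we
get $v=0$ on $[\rho_*,\infty)$. Suppose that the support of
$\nu_1:=\nu|_{(0,\rho_*)}$ stays away from $\rho_*$. Then
\[
V(t):=\int(t-r)_+^{\alpha-1}\dd\nu_1(r)-t^{p-1}\psi(t)
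\]
is analytic near $\rho_*$. It equals $t^{p-1}v$ for $t\le\rho_*$. For $t\ge\rho_*$
it equals $-\int_{[\rho_*,t]}(t-r)^{\alpha-1}\dd\nu=O((t-\rho_*)^{\alpha-1})$. So $V$
has a zero of order at least $m\ge2$ at $\rho_*$. Since the zero of $\psi$ is
simple, $\nu_1\ne0$.

Let $\rho_1=\max\supp(\nu_1)$. Since $w(\rho_1)=w'(\rho_1)=0$, the function $v$ is
orthogonal to $(t-\rho_1)^{\alpha-1}$ and $(t-\rho_1)^{\alpha-2}$ on
$(\rho_1,\rho_*)$. So it has at least two zeros there. Consequently
\[
\tilde V(T):=T^{\alpha-1}V(1/T)
=\int(1-rT)^{\alpha-1}\dd\nu_1+\int\frac{\dd\Lambda}{(1+\epsilon T)^n}-\frac F{(1+T)^n}
\]
has at least $m+2$ zeros in $(0,1/\rho_1)$, and $\tilde V^{(m)}$ has at least two
distinct zeros there. But, with $(n)_m$ the Pochhammer symbol,
\begin{multline*}
(-1)^m(1+T)^{n+m}\tilde V^{(m)}(T)=c(1+T)^{n+m}\int r^m(1-rT)^{\beta-1}\dd\nu_1\\
+(n)_m\Big[\int\epsilon^m\Big(\frac{1+T}{1+\epsilon T}\Big)^{n+m}\dd\Lambda-F\Big]
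\end{multline*}
is strictly increasing, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
If the zeros of $w$ have no accumulation point in $[0,\infty)$, the support is of
type (II) or (III), because the poles carry no mass.

Otherwise let $\rho_*$ be the smallest accumulation point. Then
$\rho_*\ge\rho_\eta$ by Lemma \ref{North}, and $w=0$ on $[\rho_*,\infty)$ by Lemma
\ref{Split}(b). By the choice of $\rho_*$ and Lemma \ref{Rim},
$\supp(\nu)\cap[0,\rho_*)$ is a sequence increasing to $\rho_*$. By \eqref{weak} and
Lemma \ref{Off}, on $(\log\rho_*,\infty)$ the measure $\tilde\nu$ has the continuous
density
\begin{equation}\label{density}
h+(J*W)/\Gamma(-\alpha).
\end{equation}
If $1/\Gamma(-\alpha)\ge0$, this is at least $h>0$. If $1/\Gamma(-\alpha)<0$, its
product with $e^{px/2}$ is nonnegative and strictly increasing, hence positive.
So the support is of type (I). In all cases, an isolated ring of the support has
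positive mass, and this mass is uniform by symmetry.
\end{proof}

\section{Finitely many rings: Proof of Theorem \ref{Test}}\label{sec:4}

Let $H(u)=\sum_{j=1}^N\omega_j\kappa(u,u_j)+Q(u)-F$, with $\omega_j>0$ and
$1>u_1>\dots>u_N>-1$. Formula \eqref{kappa} and
$Q(u)=\int(R^2-2Ru+1)^{-a}\dd\lambda$ extend $H$ to $(-\infty,1]$. The extension is
analytic off the $u_j$ and of class $C^{2m-1}$, and $H(u)\to-F$ as $u\to-\infty$.

\begin{lem}\label{Zeros}
$H$ has at most $2N+1$ zeros in $(-\infty,1]$. Here zeros are counted with
multiplicity, but at most three times at each $u_j$.
\end{lem}

\begin{proof}
We lower $\alpha$ into the range of \cite{BDS} by a differential operator. Put
\[
\mathcal D_a:=\big[(a+1)-(1-u)\partial_u\big]\big[a+(1+u)\partial_u\big].
\]
Since $b^2=(1-u^2)/4$ and $\partial_x=-2b^2\partial_u$, we have
$(a^2/4-\partial_x^2)(b^aH)=b^{a+2}\mathcal D_aH$. Write $k_{a,\alpha}$ and
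$\kappa_{a,\alpha}$ to show the parameters. Comparing series coefficients gives
\[
(a^2/4-\partial_x^2)k_{a,\alpha}=\frac{a(a+1)(\alpha-1)}{a+\alpha}\,k_{a+2,\alpha-1},
\qquad x\ne0 .
\]
So for $\alpha>1$, $\mathcal D_a\kappa_{a,\alpha}(\cdot,u_j)$ is a positive multiple of
$\kappa_{a+2,\alpha-1}(\cdot,u_j)$; for $u\le-1$ this follows by analyticity. Also
$\mathcal D_a1=a(a+1)$, and
$\mathcal D_a(\zeta-u)^{-a}=a(a+1)(\zeta^2-1)(\zeta-u)^{-a-2}$, which we use with
$\zeta=(R^2+1)/(2R)>1$. With $a'=a+2m$ it follows that
\[
\tilde H:=\mathcal D_{a'-2}\cdots\mathcal D_{a+2}\mathcal D_aH
=\sum_j\omega_j'\kappa_{a',\beta}(u,u_j)+\int\frac{\dd\lambda'(R)}{(R^2-2Ru+1)^{a'}}-F',
\]
where $\omega_j'>0$ and $\lambda'\ne0$ is a positive measure. As a map into
$(-\infty,+\infty]$, $\tilde H$ is continuous.

By Euler's integral, for $u<u_j$,
\[
\kappa_{a',\beta}(u,u_j)=\int_0^1\big[(1-u)(1+u_j)-y(1+u)(1-u_j)\big]^{-a'}\dd\pi(y).
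\]
Here $\pi$ is the beta distribution with parameters $1-\beta$ and $a'+2\beta-1$, or
$\pi=\delta_0$ if $\beta=1$. The bracket is positive, affine and decreasing in $u$.
So the kernel is increasing and convex on $(-\infty,u_j)$. By symmetry it is convex
on $(u_j,1]$. Thus $\tilde H'>0$ on $(-\infty,u_N)$, and $\tilde H''>0$ on the other
$N$ intervals determined by the $u_j$. Hence $\tilde H$ has at most $2N+1$ zeros,
where zeros at the $u_j$ are counted once.

It remains to see that none of the $2m$ first-order factors decreases the number
of zeros. They have the form
\[
Y\mapsto\pm|1+u|^{1-\gamma}\big(|1+u|^\gamma Y\big)'\quad\text{or}\quad
Y\mapsto-(1-u)^{1-\gamma}\big((1-u)^\gamma Y\big)',\qquad\gamma>0 .
\]
The function being differentiated vanishes at $-1$, respectively at $1$, and the
operator preserves the order of a zero of $Y$ at that point. Every other distinct
zero of $Y$ loses one order, and Rolle's theorem supplies the same number of new
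zeros. After two steps, zeros at the $u_j$ need only be counted once, so the
smoothness of $H$ suffices. In the last step Rolle's theorem still applies,
because $\tilde H$ has constant sign on any interval where it has no zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Test}]
The condition $H(-1)\ge0$ is necessary by \eqref{Gauss} and continuity. Suppose that
it holds. Since $F>0$, $H$ has a zero in $(-\infty,-1]$. By Lemma \ref{Zeros} this
zero is simple, each $u_j$ is exactly a double zero, and there are no other zeros.
So $H$ changes sign only once, from $-$ to $+$, at a point of $(-\infty,-1]$. All
assertions follow from this and \eqref{Gauss}.
\end{proof}

\section{Dependence on the charge: Proof of Theorem \ref{Phases}}\label{sec:5}

A subscript $q$ refers to the field $qQ$. Let $q'\to q$. Lower semicontinuity of the
energy and uniqueness of the minimizer give $\mu_{q'}\to\mu_q$ weak$^*$ and
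$F_{q'}\to F_q$. The kernel $\kappa$ is lower semicontinuous, and
$\partial_u^j\kappa$ is continuous on $(-1,1)\times[-1,1]$ for $j\le2$. Hence
\begin{equation}\label{cont}
H_{q'}\to H_q\ \text{ in }C^2_{\rm loc}(-1,1),\qquad
\liminf_{(q',u')\to(q,u)}H_{q'}(u')\ge H_q(u),\quad -1\le u\le1 .
\end{equation}
By dominated convergence, $W_{q'}\to W_q$ in $L^1(\R)$. By weak$^*$ convergence,
$N(q)$ is lower semicontinuous.

Define $u_*(q)$ by Theorem \ref{Main} for type (I). Put $u_*(q)=1$ for $q\le\qf$,
and $u_*(q)=-1$ for types (II) and (III).

\begin{lem}\label{Core}
The function $u_*$ is continuous on $(0,\infty)$.
\end{lem}

\begin{proof}
The proof of Theorem \ref{Main} shows that $u_*(q)\ge u$ whenever $H_q$ vanishes on
an interval with upper endpoint $u$. With \eqref{cont}, this gives upper
semicontinuity.

Now suppose that $u_*(q)>-1$. Let $I$ be a bounded open interval of the $x$-axis
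whose closure lies in the open set corresponding to $-1<u<u_*(q)$. Take
$\chi\in C_c^\infty$ supported in this set, with $0\le\chi\le1$ and $\chi=1$ near
$\overline I$. Put $Z=\chi W_{q'}$. Then $\|Z\|_1\to0$ as $q'\to q$, and
$|\widehat Z|\le M(1+|\tau|)^{-2\alpha}$ with $M$ independent of $q'$. For
$0\le\varphi\in C_c^\infty(I)$, \eqref{weak} and Lemma \ref{Off} give
\[
\langle Z,\varphi Z\rangle
=-\int\varphi Z\Big[h_{q'}+\frac{J*((1-\chi)W_{q'})}{\Gamma(-\alpha)}\Big]\dd x .
\]
On $\overline I$ the bracket converges uniformly to the density \eqref{density} of
$\tilde\nu_q$, which is positive. (If $q\le\qf$, this density is $h_q$. It is
nonnegative, and hence positive because $\eta$ is strictly increasing.) By Lemma
\ref{DG}, $W_{q'}$ vanishes on the middle half of $I$ for $q'$ near $q$. This gives
lower semicontinuity.
\end{proof}

\begin{lem}\label{South}
For each $M\ge0$ the following holds for all sufficiently small $\delta>0$. Let
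$\mu'$ be a finite, positive, rotationally invariant measure on
$\Sigma_{-1+\delta}$. Let $G\in C^2[-1,-1+\delta]$ satisfy $G'>0$ and $G''\ge-MG'$.
Then $U^{\mu'}+G$ has at most one critical point in $(-1,-1+\delta)$.
\end{lem}

\begin{proof}
By reflection, $\kappa=4^{-a}(1+T)^a(1+T')^aK(T,T')$, where $T=(1+u)/(1-u)$ and $T'$
corresponds to $\xi$. Since $\alpha>2$, \eqref{K} shows that $K$, $-\partial_TK$ and
$\partial_T^2K$ are positive and continuous on $[0,\infty)^2\setminus\{0\}$. They are
homogeneous of degrees $-a$, $-a-1$ and $-a-2$. Hence, if
$\max(u,\xi)=-1+\delta'$ with $\delta'>0$ small,
\[
|\partial_u\kappa|\le C\delta'^{-a-1},\qquad \partial_u^2\kappa\ge c\,\delta'^{-a-2}.
\]
So $\partial_u^2\kappa\ge(c/\delta)|\partial_u\kappa|$ for $\delta'\le\delta$. If
$c/\delta>M$, it follows that $Y=U^{\mu'}+G$ satisfies $Y''+(c/\delta)Y'>0$. Thus
$e^{cu/\delta}Y'$ is strictly increasing.
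\end{proof}

\begin{proof}[Proof of Theorem \ref{Phases}]
We begin with (d). Let $N(q)=N<\infty$, with altitudes $u_1,\dots,u_N$. By Theorem
\ref{Test} and \eqref{cont}, for $q'$ near $q$ the support of $\mu_{q'}$ lies in small
neighborhoods of these rings and, if $H_q(-1)=0$, of the South Pole. Near each
$u_j$ we have $H_{q'}''>0$, so there is exactly one ring there. In particular,
$N(q')=N$ if $H_q(-1)>0$.

If $H_q(-1)=0$, then $H_q'(-1)>0$. Let $\mu'$ be the part of $\mu_{q'}$ near the
South Pole. Then $G=H_{q'}-U^{\mu'}$ tends to $H_q$ in $C^2[-1,-1+\delta]$ for small
fixed $\delta$. By Lemma \ref{South}, $\mu'$ consists of at most one ring. This
proves (d).

Next, $N(q)=1$ for large $q$. Indeed, for any probability measure $\mu'$ of finite
energy, \eqref{Gauss} and the minimality of $\mu_q$ give, on $\supp(\mu_q)$,
\[
qQ\le F_q=\mathcal I(\mu_q)+q\int Q\dd\mu_q\le\mathcal I(\mu')+2q\int Q\dd\mu'-q\min Q .
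\]
Take $\mu'$ on a small cap about the South Pole. Since $Q$ increases strictly with
$u$, the support of $\mu_q$ shrinks to the South Pole as $q\to\infty$. Now apply
Lemma \ref{South} with $G=qQ-F_q$ and $M=0$.

Hence $q_N:=\sup\{q:N(q)>N\}$ lies in $[\qf,\infty)$. By lower semicontinuity,
$N(q_N)\le N$. Since $q_N$ is a limit of points where $N(q)>N$, part (d) gives
$N(q_N)=N$ and $q_{N+1}<q_N$. This proves (c). Let $q_\infty:=\lim q_N$. Then
$N(q_\infty)=\infty$ by (d), and $u_*(q_\infty)=-1$ by Lemma \ref{Core}. So the support
is of type (II) at $q_\infty$.

Finally put $\qc:=\min\{q:u_*(q)=-1\}\in(\qf,q_\infty]$. Lemma \ref{Core} gives (a).
By (d) we cannot have $N(\qc)<\infty$, and this completes the proof of (b).
\end{proof}

\section{The point charge: Proof of Theorem \ref{Point}}\label{sec:6}

\begin{proof}[Proof of part {\rm(a)}]
By Gauss's summation formula, $\kappa(u,u)=\gamma_{s,d}(1-u^2)^{-a}$. For a single ring
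of altitude $u$, the symmetry of $\kappa$ turns $H'(u)=0$ into
\[
\gamma_{s,d}\,u(1-u^2)^{-a-1}+2qR(R^2-2Ru+1)^{-a-1}=0 .
\]
With $T=(1+u)/(1-u)$, this says that $0<T<1$ and $q=\mathsf q(T)$. The function
$\mathsf q$ decreases strictly from $\infty$ to $0$, since
$a/(1+T)<(a+1)/(T+\epsilon T^2)$. Choose $F$ so that $H(u)=0$. Then
\begin{align*}
H(-1)&=(2+2u)^{-a}+q(R+1)^{-s}-\gamma_{s,d}(1-u^2)^{-a}-q(R^2-2Ru+1)^{-a}\\
&=\Big(\frac{1+T}{4T}\Big)^a\Big(1-\frac{\gamma_{s,d}}2S(T)\Big).
\end{align*}
By Theorem \ref{Test}, the ring is extremal if and only if
$S(T)\le2/\gamma_{s,d}$. Now $S(T)$ is the value at $y=1$ of the line that
interpolates the strictly convex function $(1+y)^{a+1}$ at $\epsilon T$ and $T$. So
$S$ is strictly increasing on $(0,1)$. The inequality holds for large $q$ by Theorem
\ref{Phases}, and it fails for $q\le\qf$. This proves (a).
\end{proof}

For part (b), let $\alpha\ge3$ be an integer. By \eqref{symbol}, $k$ is a positive
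multiple of the Green function of
$\mathcal L:=\prod_{j=0}^{\alpha-1}((a/2+j)^2-\partial_x^2)$. Also
$\mathcal Lb^a=cb^p$.

We use the parameter $\theta:=(R^2-1)^{-a}q/F_q$. It is continuous in $q$ and tends
to $0$ as $q\to0$. It determines $\mu_q/F_q$, by \eqref{Gauss} and positive
definiteness, and therefore it determines $q$. So $\theta$ increases strictly with
$q$. If $N(q)=N<\infty$, then $W_q/F_q$, which we now call $W$, has the form
\[
W=\sum_{j=1}^N\omega_jk(x-x_j)+\theta b_0^a-b^a,\qquad b_0(x):=b(x-\log\epsilon),
\]
with $\omega_j>0$ and $x_1<\dots<x_N$. The equations $W(x_j)=W'(x_j)=0$ say that
$(\omega_j,x_j)$ is a critical point of
\[
\tfrac12\sum_{i,j}\omega_i\omega_jk(x_i-x_j)+\sum_j\omega_j(\theta b_0^a-b^a)(x_j).
\]
The Hessian at this point, in the direction $(\dot\omega_j,\dot x_j)$, is
\[
\frac1{2\pi}\int\hat k(\tau)
\Big|\sum_j(\dot\omega_j-i\tau\omega_j\dot x_j)e^{-i\tau x_j}\Big|^2\dd\tau
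+\sum_j\omega_jW''(x_j)\dot x_j^2 .
\]
It is positive definite by Theorem \ref{Test}. So the equations have a $C^1$ branch
of solutions for nearby $\theta$. A dot now denotes the derivative along this branch.
Put $\varsigma(\theta):=\lim_{x\to\infty}e^{ax/2}W(x)$, which equals $H(-1)/F$.

\begin{lem}\label{Trans}
If $\varsigma(\theta)=0$, then $\dot\varsigma(\theta)>0$.
\end{lem}

\begin{proof}
Suppose that $\dot\varsigma\le0$. Let $c_2:=\max(0,\dot x_1,\dots,\dot x_N)$. If
$c_2=0$, put $c_1:=0$. Otherwise choose $i$ with $\dot x_i=c_2$ and put
$c_1:=-\dot\omega_i/\omega_i$. Consider $Z:=\dot W+c_1W+c_2W'$. Differentiating
$W(x_j)=W'(x_j)=0$ gives
\[
Z(x_j)=0,\qquad Z'(x_j)=W''(x_j)(c_2-\dot x_j)\ge0 .
\]
Moreover, $e^{ax/2}Z$ tends to $0$ at $-\infty$ and to $\dot\varsigma\le0$ at $+\infty$.
Up to a smooth function, $Z$ equals
\[
\sum_j\big[(\dot\omega_j+c_1\omega_j)k(x-x_j)+\omega_j(c_2-\dot x_j)k'(x-x_j)\big].
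\]
So $Z\in C^{2\alpha-3}$, and $Z$ is smooth off a set of $N'$ exceptional points,
where $N'=N$ if $c_2=0$ and $N'=N-1$ if $c_2>0$. Off these points
$\mathcal LZ=cG$, where
\[
G=b_0^p+c_1(\theta b_0^p-b^p)+c_2(\theta b_0^p-b^p)' .
\]

If $c_2=0$, then $G>0$. If $c_2>0$, put $y=(1+\rho)/(\epsilon+\rho)$. We have
$b_0/b=\sqrt\epsilon\,y$ and
\[
\frac{b'}b=\frac{1-1/y}{1-\epsilon}-\frac12,\qquad
\frac{b_0'}{b_0}=\frac{\epsilon(y-1)}{1-\epsilon}-\frac12 .
\]
Hence $G/b^p=A_1y^{-1}+A_2+A_3y^p+A_4y^{p+1}$ with $A_1,A_4>0$. By Descartes' rule,
this expression has at most two zeros $y>0$. It is positive for small and for large
$y$. So $G$ does not take the signs $-,+,-$ in this order.

Say that a function \emph{alternates} if it takes the strict signs $-,+,\dots,+,-$
at $2N+1$ increasing points. The $x_j$ divide $\R$ into $N+1$ intervals. On each of
them $e^{ax/2}Z$ starts at $0$, ends at a value $\le0$, and is not constant.
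So $Z_1:=e^{-ax}(e^{ax/2}Z)'$ is negative somewhere in each interval. Also
$Z_1(x_j)\ge0$, and $Z_1\to0$ at $+\infty$. By the mean value theorem,
$(a^2/4-\partial_x^2)Z=-e^{ax/2}Z_1'$ alternates.

Let $Y$ be $C^1$ and piecewise smooth, and let it vanish at $\pm\infty$. At a positive
maximum or a negative minimum of $Y$, both one-sided values of
$(\gamma^2-\partial_x^2)Y$, $\gamma>0$, have the sign of $Y$. So this operator
preserves alternation. Let $Y$ now be the function obtained from $Z$ by applying all
factors of $\mathcal L$ but the last. Then $Y$ alternates. It is smooth off the
exceptional points, where it may jump.

Choose $2N+1$ non-exceptional points at which $Y$ alternates. Consider the components
of $\{x\text{ not exceptional}:Y(x)\neq0\}$ that contain them. If such a component has
no exceptional endpoint, then $|Y|$ has an interior maximum on it, and there $G$ has
the sign of $Y$. An exceptional point is an endpoint of at most two of these
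components, and if of two, they are consecutive. Deleting one term, or two adjacent
terms of opposite sign, from a sequence of signs lowers the number of negative runs
by at most one. So $G$ takes a sequence of signs with at least $N+1-N'$ negative
runs. This contradicts the description of $G$ in both cases.
\end{proof}

\begin{proof}[Proof of part {\rm(b)}]
Let $N(q)<\infty$. By Lemma \ref{Trans}, $\varsigma>0$ on the branch for slightly
larger $\theta$, whether $\varsigma(\theta)$ is positive or zero. By Theorem \ref{Test},
these solutions are extremal measures after normalization. Hence $N(q')=N(q)$ for $q'$
slightly larger than $q$.

Suppose that $q^*:=\inf\{q'>q:N(q')>N(q)\}$ is finite. By lower semicontinuity,
$N(q^*)\le N(q)$. The preceding paragraph, applied at $q^*$, contradicts the
definition of $q^*$. So $N(q)$ is nonincreasing, and the remaining assertions follow
from the definition of the $q_N$.
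\end{proof}

\appendix

\section{}

\begin{lem}\label{DG}
Let $I=(x_0-2\delta,x_0+2\delta)$ and $c_0,M>0$. There is $\varepsilon>0$ with the
following property. Let $Z\ge0$ be continuous, with $\|Z\|_1\le\varepsilon$ and
$|\widehat Z(\tau)|\le M(1+|\tau|)^{-2\alpha}$, and suppose that
\[
\langle Z,\varphi Z\rangle\le-c_0\int\varphi Z\qquad
\text{for all }0\le\varphi\in C_c^\infty(I).
\]
Then $Z=0$ on $(x_0-\delta,x_0+\delta)$.
\end{lem}

\begin{proof}
Let $I_j=\{|x-x_0|<(1+2^{-j})\delta\}$ and $M_j=\int_{I_j}Z$ for $j\ge0$. Choose
$\chi_j\in C_c^\infty(I_j)$ with $0\le\chi_j\le1$, $\chi_j=1$ on $I_{j+1}$, and
$\|\chi_j^{(l)}\|_\infty\le C_l2^{jl}$. Below, $C\ge1$ does not depend on $j$, $Z$ or
$\varepsilon$. We have
\begin{equation}\label{cutoff}
\int|\widehat{\chi_j}(\tau)|(1+|\tau|)^{2\alpha}\dd\tau\le C^{j+1}.
\end{equation}
Fix $j$, and put $z=\chi_jZ$ and $\chi=\chi_{j+2}$. Then $\chi^2Z=\chi^2z$.

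Let $L$ be the Fourier multiplier with symbol $\ell$. By \eqref{symbol},
\[
|\ell(\tau)-\ell(\tau')|\le C(1+|\tau-\tau'|)^{2\alpha}(1+|\tau|)^\alpha(1+|\tau'|)^{\alpha-1}.
\]
So \eqref{cutoff} and Young's inequality show that $\chi L-L\chi$ maps $\Hs^{\alpha-1}$
to $\Hs^{-\alpha}$ with norm at most $C^{j+1}$. Hence
\[
\langle z,\chi^2z\rangle\ge\|\chi z\|_*^2-C^{j+1}\|z\|_{\Hs^{\alpha-1}}\|\chi z\|_*
\ge-C^{2j+2}\|z\|_{\Hs^{\alpha-1}}^2 .
\]
Next, $|\hat z|\le M_j$, and $|\hat z|\le C^{j+1}(1+|\tau|)^{-2\alpha}$ by
\eqref{cutoff}. Let $\vartheta=1/(4\alpha)$. Multiplying these two bounds with the
exponents $1+\vartheta$ and $1-\vartheta$ gives
$\|z\|_{\Hs^{\alpha-1}}^2\le C^{j+1}M_j^{1+\vartheta}$.

The function $Z-z$ vanishes on $I_{j+1}$. For $i\le j$, the set $I_i\setminus I_{i+1}$
is at distance at least $2^{-i-2}\delta$ from $I_{j+2}$. So Lemma \ref{Off} gives
\[
|\langle Z-z,\chi^2Z\rangle|\le E_j\int\chi^2Z,\qquad
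E_j:=C\varepsilon+\sum_{i=0}^jC^{i+1}M_i .
\]
Now take $\varphi=\chi^2$ in the hypothesis. After enlarging $C$, we obtain
\begin{equation}\label{rec}
M_{j+3}\le C^{j+1}M_j^{1+\vartheta}\qquad\text{whenever }E_j\le c_0/2 .
\end{equation}

Put $D=(2C)^{1/\vartheta}$, and choose $\varepsilon$ so small that
$3C\varepsilon D^3\le c_0/2$ and $C\varepsilon^\vartheta D^{3+3\vartheta}\le1$. We claim
that $M_j\le\varepsilon D^{3-j}$ for all $j$. This is clear for $j\le3$. If it holds for
all indices up to $j$, then $E_j\le3C\varepsilon D^3\le c_0/2$, and \eqref{rec} gives
$M_{j+3}\le\varepsilon D^{-j}$. Thus $M_j\to0$, which proves the lemma.
\end{proof}

\end{document}
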